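\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}

\begin{document}

\title[A threefold with ample canonical bundle and a $T^2$-action]{A threefold with ample canonical bundle \\ and a smooth action of the $2$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 57S15; Secondary 14J30, 32Q20, 57R55}

\keywords{torus action, ample canonical bundle, fiber product, $6$-manifold}

\begin{abstract}
We construct infinitely many simply connected projective threefolds with very ample canonical bundle on which the $2$-torus acts smoothly and effectively, and we show that no larger torus acts in this way on any threefold with ample canonical bundle. For simply connected $n$-folds with ample canonical bundle, we show that the largest rank of such an action is $n$ for even $n \ge 4$, and is $n-1$ or $n$ for odd $n \ge 5$.
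\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the largest torus that can act smoothly on a threefold with ample canonical bundle. A compact complex manifold with ample canonical bundle has only finitely many automorphisms, and its K\"ahler--Einstein metric has only finitely many isometries. Yau asked whether a compact group of positive dimension can nevertheless act on the underlying manifold; see the account of his Problem~2013013 in~\cite[\S1.1]{HLLS}. Throughout this paper, actions are smooth and effective, and they need not preserve the complex structure. No circle acts on a surface of general type~\cite[Proposition~2.4]{HLLS}, or on a three-dimensional complete intersection of general type in a projective space, by A. Dessai and M. Wiemeler~\cite{DW}. On the other hand, F. Catanese and C. LeBrun~\cite{CL} found a fourfold with ample canonical bundle that is diffeomorphic to a product of rational surfaces, and so carries circle actions. Very recently F. Han, P. Li, K. Liu, and Y. Shen~\cite{HLLS} constructed circle actions on simply connected $n$-folds with ample canonical bundle for all $n \ge 3$.

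This leaves the problem of how large the group can be. Han, Li, Liu, and Shen bound the rank of an acting torus in terms of the Albanese map, and they exclude $\mathrm{SU}(2)$ for simply connected threefolds. In dimension three, however, the only connected group known to occur has been the circle. Here one cannot take products, since a factor with ample canonical bundle would have to be a curve of genus at least two. Our main result settles the problem of the rank in this dimension.

\begin{theorem}\label{thm-main}
\hfill
\begin{enumerate}[\rm(a)]
\item There are infinitely many pairwise non-homeomorphic simply connected smooth projective threefolds with very ample canonical bundle on which $T^2$ acts.
\item The torus $T^3$ acts on no smooth projective threefold with ample canonical bundle, whatever its fundamental group.
\item The only compact connected Lie group of rank two that acts on a simply connected threefold with ample canonical bundle is $T^2$.
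\end{enumerate}
\end{theorem}

Our threefolds $X$ are fiber products over $\PP^1$ of two surfaces fibered by plane quartics. They are analogues in general type of the fiber products of elliptic surfaces studied by C. Schoen~\cite{Schoen}. The main observation is that the cubic form and the characteristic classes $w_2$ and $p_1$ of such a fiber product depend only on the intersection lattices of the two factors, with their fiber classes. The genus of the fibers affects only $b_3$. We can therefore replace each surface by a $4$-manifold that has the same lattice, whose general fiber is a sphere, and on which a circle acts along the fibers. The new fiber product $Q$ has a $T^2$-action, and $X$ turns out to be a connected sum of $Q$ with copies of $S^3 \times S^3$, over which the action extends. As in~\cite{HLLS}, the identification of the algebraic manifold with its symmetric model comes from the classification of simply connected $6$-manifolds.

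Combining Theorem~\ref{thm-main} with the $h$-cobordism argument of~\cite{CL} and~\cite[Corollary~2.3]{HLLS}, we also obtain a result in higher dimensions. Let $r_n$ be the largest rank of a torus acting on a simply connected $n$-fold with ample canonical bundle.

\begin{theorem}\label{thm-main2}
If $n \ge 4$ is even, then $r_n=n$. If $n \ge 5$ is odd, then $n-1 \le r_n \le n$, and $n-1$ is exactly the largest rank for those $n$-folds which have a nonzero odd Betti number.
\end{theorem}

\section{Main construction}\label{section:Construction}

Fix an integer $a \ge 2$, and let $q_0$ and $q_1$ be the equations of two smooth plane quartics that meet transversally. Set
\begin{equation*}
S = \{ t_0^a\, q_0(x) + t_1^a\, q_1(x) = 0 \} \subset \PP^1 \times \PP^2,
\end{equation*}
and let $f : S \to \PP^1$ be the first projection. The surface $S$ is obtained from the total space of a pencil of quartics by a base change branched only at two smooth fibers. Hence $S$ is smooth, and each base point of the pencil gives a section of $f$.

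Let $F \in H^2(S;\ZZ)$ be the fiber class and let $h$ be the pull-back of the class of a line. Since $S$ is an ample divisor, the Lefschetz theorem shows that $S$ is simply connected and that $F$, $h$ are part of a basis of $H^2(S;\ZZ)$. We have $F^2=0$, $F \cdot h=4$, $h^2=a$, and $K_S=(a-2)F+h$. Thus $K_S^2=9a-16$ and $p_g(S)=3a-3$, and Noether's formula gives
\begin{equation}\label{equation:invariants-S}
e(S)=27a-8, \qquad b_2^+(S)=6a-5, \qquad b_2^-(S)=21a-5,
\end{equation}
where $e$ denotes the Euler characteristic. Put $p=6a-6$ and $q=21a-6$.

\begin{lemma}\label{lemma:lattice}
There is a class $s \in H^2(S;\ZZ)$ with $s^2=0$ and $s \cdot F=1$ such that the orthogonal complement of $\ZZ s \oplus \ZZ F$ is isometric to $p\langle 1 \rangle \oplus q \langle -1 \rangle$.
\end{lemma}

\begin{proof}
By unimodularity there are classes $s$ and $v$ with $s \cdot F=1$, $v \cdot F=0$, and $v \cdot h=1$. Then $v^2 \equiv K_S \cdot v = 1 \pmod 2$. Replacing $s$ by $s+v$ if necessary, we may assume that $s^2$ is even. After subtracting a multiple of $F$ we have $s^2=0$. The orthogonal complement of $\ZZ s \oplus \ZZ F$ is unimodular, and it has signature $(p,q)$ by~\eqref{equation:invariants-S}. It contains the vector $v-(v \cdot s)F$, whose square is odd. An odd indefinite unimodular lattice is diagonalizable.
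\end{proof}

Choose an automorphism $g$ of $\PP^1$ such that $f_1=f$ and $f_2=g \circ f$ have no critical value in common, and define
\begin{equation*}
X = X_a = \{ (x,y) \in S \times S \mid f_1(x)=f_2(y) \}.
\end{equation*}
This is a smooth complete intersection of two divisors of tridegrees $(a,4,0)$ and $(a,0,4)$ in $\PP^1 \times \PP^2 \times \PP^2$. By adjunction, $K_X=\mathcal{O}_X(2a-2,1,1)$, which is very ample.

We now describe the class of fiber products in which we compare $X$ with its model. Write $S^2=\PP^1$ as the union of two smooth closed disks $\Delta_1$ and $\Delta_2$, meeting along their common boundary, so that the critical values of $f_i$ lie in the interior of $\Delta_i$. Let $N_1$ and $N_2$ be closed oriented simply connected smooth $4$-manifolds. We call a pair of smooth maps $\varphi_i : N_i \to S^2$ \emph{admissible} if, for $i=1,2$,
\begin{enumerate}[(i)]
\item the critical values of $\varphi_i$ lie in the interior of $\Delta_i$;
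\item the fiber $C_i$ of $\varphi_i$ over a point of the other disk is nonempty and connected;
\item the manifold $A_i=\varphi_i^{-1}(\Delta_i)$ is simply connected.
\end{enumerate}
In this case $\varphi_1 \times \varphi_2$ is transverse to the diagonal of $S^2 \times S^2$. The inverse image of the diagonal is a closed oriented $6$-manifold, denoted by $N_1 \times_{S^2} N_2$. We write $F_i \in H^2(N_i;\ZZ)$ for the pull-back of the orientation class of $S^2$. The following proposition will be proved in Section~\ref{section:diffeomorphism}.

\begin{proposition}\label{proposition:comparison}
Let $\varphi_i : N_i \to S^2$ and $\varphi_i' : N_i' \to S^2$ be two admissible pairs, with fiber products $P$ and $P'$. Suppose that for $i=1,2$ there is an isometry $H^2(N_i;\ZZ) \to H^2(N_i';\ZZ)$ taking $F_i$ to $F_i'$, and that $e(P) \le e(P')$. Then $P$ and $P'$ are simply connected, and $P$ is diffeomorphic to $P' \sharp\, k(S^3 \times S^3)$, where $2k=e(P')-e(P)$.
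\end{proposition}

The pair $f_1$, $f_2$ is admissible. Only (iii) needs a proof. The manifold $A_i$ is the complement in $S$ of a tubular neighborhood of a smooth fiber. By van Kampen's theorem, $\pi_1(S)$ is the quotient of $\pi_1(A_i)$ by the normal subgroup generated by a meridian of this fiber. The meridian bounds a disk in $A_i$, namely the part of a section lying over $\Delta_i$. Hence $\pi_1(A_i)=\pi_1(S)=1$.

Next we construct the model. Let the circle act on $S^2 \times S^2$ by rotating the second factor about its poles $0$ and $\infty$, and let it act on $\CP$ by
\begin{equation*}
u \cdot [z_0:z_1:z_2]=[z_0:z_1:uz_2].
\end{equation*}
At the points of $S^2 \times \{0\}$, and at the points of the line $z_2=0$, the tangent representation is $\RR^2 \oplus \CC$, with trivial action on $\RR^2$ and standard action on $\CC$. A reflection of $\RR^2$ gives an equivariant isometry of this representation that reverses orientation. So we can form equivariant connected sums at these points with either orientation of $\CP$.

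For $i=1,2$, choose a small open disk $B_i$ in the interior of $\Delta_i$, and a smooth map $\psi_i : S^2 \to S^2$ which is constant on $B_i$, preserves the interior of $\Delta_i$, and is the identity outside a compact subset of this interior. Let
\begin{equation*}
D_i = (S^2 \times S^2) \,\sharp\, p\,\CP \,\sharp\, q\,\CPb
\end{equation*}
be an equivariant connected sum formed along balls in $B_i \times S^2$ centered on $B_i \times \{0\}$. The first projection followed by $\psi_i$ extends, as a constant on the new summands, to an invariant smooth map $f_i' : D_i \to S^2$. The pair $f_1'$, $f_2'$ is admissible, with fibers $C_i'=S^2$ and with
\begin{equation*}
A_i' = (\Delta_i \times S^2) \,\sharp\, p\,\CP \,\sharp\, q\,\CPb.
\end{equation*}
Set $Q=D_1 \times_{S^2} D_2$.

\begin{lemma}\label{lemma:action}
For every $k \ge 0$, the torus $T^2$ acts on $Q \,\sharp\, k(S^3 \times S^3)$.
\end{lemma}

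\begin{proof}
Since $f_1'$ and $f_2'$ are invariant, the product action of $T^2$ on $D_1 \times D_2$ preserves $Q$. For $z \in \Delta_1 \cap \Delta_2$, the point $((z,\infty),(z,\infty))$ of $Q$ is fixed. Its tangent representation is
\begin{equation*}
V=\RR^2 \oplus \CC \oplus \CC, \qquad (u_1,u_2) \cdot (x,w_1,w_2)=(x,u_1w_1,u_2w_2).
\end{equation*}
In particular the action is effective.

Now let the circle act on $S^3 \subset \CC^2$ by multiplication on one coordinate. The product action of $T^2$ on $S^3 \times S^3$ fixes a $2$-torus pointwise, and the tangent representation at its points is again $V$. As $V$ has an equivariant isometry that reverses orientation, we can form the equivariant connected sum of $Q$ with $k$ copies of $S^3 \times S^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}{\rm(a)}]
By Lemma~\ref{lemma:lattice}, there are isometries $H^2(S;\ZZ) \to H^2(D_i;\ZZ)$ preserving the fiber classes. In particular $e(D_i)=e(S)=27a-8$.

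The fiber product of an admissible pair is the union of $A_1 \times C_2$ and $C_1 \times A_2$ along $C_1 \times C_2 \times S^1$. Its Euler characteristic is therefore $e(A_1)e(C_2)+e(C_1)e(A_2)$, where $e(A_i)=e(N_i)-e(C_i)$. The fibers have genus three for $X$ and genus zero for $Q$. Thus
\begin{equation*}
e(X)=-8(27a-4)=32-216a, \qquad e(Q)=4(27a-10)=108a-40.
\end{equation*}
By Proposition~\ref{proposition:comparison}, the threefold $X_a$ is simply connected and there is a diffeomorphism
\begin{equation*}
X_a \cong Q \,\sharp\, (162a-36)(S^3 \times S^3).
\end{equation*}
Hence $T^2$ acts on $X_a$ by Lemma~\ref{lemma:action}. The Euler characteristic distinguishes the $X_a$ for $a \ge 2$.
\end{proof}

\section{The diffeomorphism type of a fiber product}\label{section:diffeomorphism}

In this section we prove Proposition~\ref{proposition:comparison}. Cohomology has integer coefficients. We use the following classification theorem.

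\begin{theorem}[Wall~\cite{Wall6}, Jupp~\cite{Jupp}; see also Zhubr~\cite{Zhubr}]\label{theorem:classification}
Let $M$ and $M'$ be closed oriented simply connected smooth $6$-manifolds with torsion-free homology and with $b_3(M)=b_3(M')$. Suppose that there is an isomorphism $H^2(M) \to H^2(M')$ which preserves the trilinear cup product form, the class $w_2$, and the linear form given by the cup product with $p_1$. Then $M$ and $M'$ are diffeomorphic.
\end{theorem}

Let $\varphi_i : N_i \to S^2$ be an admissible pair, let $P$ be its fiber product, and let $\rho_i : P \to N_i$ be the projections. The next two lemmas compute the invariants of $P$.

\begin{lemma}\label{lemma:cohomology}
The manifold $P$ is simply connected and has torsion-free homology. The map $\rho_1^*+\rho_2^*$ induces an isomorphism
\begin{equation*}
\bigl(H^2(N_1) \oplus H^2(N_2)\bigr)/\ZZ(F_1,-F_2) \longrightarrow H^2(P).
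\end{equation*}
\end{lemma}

\begin{proof}
Trivializing $\varphi_1$ over $\Delta_2$ and $\varphi_2$ over $\Delta_1$, we get decompositions
\begin{equation*}
N_1=A_1 \cup (C_1 \times \Delta_2), \qquad N_2=(C_2 \times \Delta_1) \cup A_2,
\end{equation*}
along $C_1 \times S^1$ and $C_2 \times S^1$, and a decomposition
\begin{equation*}
P=(A_1 \times C_2) \cup (C_1 \times A_2)
\end{equation*}
along $L=C_1 \times C_2 \times S^1$. The projections $\rho_i$ respect these decompositions. Since the $A_i$ are simply connected, $\pi_1(P)$ is generated by the images of $\pi_1(C_1)$ and $\pi_1(C_2)$. The first group dies in $A_1 \times C_2$ and the second dies in $C_1 \times A_2$. Hence $\pi_1(P)=1$.

Note that $H^1(A_i)=0$, that $H^2(A_i)$ is free, and that $H^3(A_i) \cong H_1(A_i,\partial A_i)=0$. Let $\theta$ be a generator of $H^1(S^1)$. In the Mayer--Vietoris sequence of $N_i$, the cokernel of the restriction map in degree one is $\ZZ\theta$, and the connecting homomorphism takes $\theta$ to $\pm F_i$. As $H^3(N_i)=0$, we obtain an exact sequence
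\begin{equation}\label{equation:MV-N}
0 \to \ZZ F_i \to H^2(N_i) \to H^2(A_i) \oplus H^2(C_i) \xrightarrow{\ \beta_i\ } H^2(C_i \times S^1) \to 0.
\end{equation}
For $P$, the image of the restriction map in degree one is $H^1(C_1) \oplus H^1(C_2) \subset H^1(L)$, so its cokernel is again $\ZZ\theta$. With $F_P=\rho_1^*F_1=\rho_2^*F_2$, we obtain an exact sequence
\begin{equation}\label{equation:MV-P}
0 \to \ZZ F_P \to H^2(P) \to H^2(A_1 \times C_2) \oplus H^2(C_1 \times A_2) \xrightarrow{\ \beta\ } H^2(L).
\end{equation}
By the K\"unneth formula, the source of $\beta$ is the direct sum of the sources of $\beta_1$ and $\beta_2$, while
\begin{equation*}
H^2(L)=H^2(C_1 \times S^1) \oplus H^2(C_2 \times S^1) \oplus \bigl(H^1(C_1) \otimes H^1(C_2)\bigr).
\end{equation*}
Under these identifications $\beta$ is $\beta_1 \oplus \beta_2$, followed by the inclusion of the first two summands. Comparing~\eqref{equation:MV-N} with~\eqref{equation:MV-P}, we see that $\rho_1^*+\rho_2^*$ induces an isomorphism
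\begin{equation*}
H^2(N_1)/\ZZ F_1 \oplus H^2(N_2)/\ZZ F_2 \longrightarrow H^2(P)/\ZZ F_P.
\end{equation*}
Since $F_P$ has infinite order, this gives the description of $H^2(P)$.

Finally, the cokernel of $\beta$ is the free group $H^1(C_1) \otimes H^1(C_2)$. It embeds in $H^3(P)$, and the quotient embeds in $H^3(A_1 \times C_2) \oplus H^3(C_1 \times A_2)$, which is also free. Therefore $H^3(P)$ is free. By universal coefficients and Poincar\'e duality, the simply connected $6$-manifold $P$ has torsion-free homology.
\end{proof}

\begin{lemma}\label{lemma:forms}
We have $w_2(P)=\rho_1^*w_2(N_1)+\rho_2^*w_2(N_2)$. For $\alpha=\rho_1^*\alpha_1+\rho_2^*\alpha_2 \in H^2(P)$, we have
\begin{align*}
\alpha^3 &= 3\,\alpha_1^2\,(\alpha_2 \cdot F_2)+3\,\alpha_2^2\,(\alpha_1 \cdot F_1), \\
p_1(P) \cdot \alpha &= 3\,\sigma(N_1)\,(\alpha_2 \cdot F_2)+3\,\sigma(N_2)\,(\alpha_1 \cdot F_1),
\end{align*}
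where $\sigma$ denotes the signature.
\end{lemma}

\begin{proof}
The submanifold $P \subset N_1 \times N_2$ is the transverse inverse image of the diagonal, so it is Poincar\'e dual to $F_1+F_2$. Evaluating $(\alpha_1+\alpha_2)^3(F_1+F_2)$ on $N_1 \times N_2$ gives the formula for $\alpha^3$.

The normal bundle of $P$ is a pull-back of the tangent bundle of $S^2$, which is stably trivial. Hence $w_2(P)$ and $p_1(P)$ are the restrictions of $w_2(N_1)+w_2(N_2)$ and $p_1(N_1)+p_1(N_2)$. It remains to evaluate
\begin{equation*}
\bigl(p_1(N_1)+p_1(N_2)\bigr)(\alpha_1+\alpha_2)(F_1+F_2)
\end{equation*}
on $N_1 \times N_2$, and to use $p_1[N_i]=3\sigma(N_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:comparison}]
The given isometries preserve the signatures, and they preserve $w_2$ by Wu's formula. By Lemma~\ref{lemma:cohomology} they induce an isomorphism $H^2(P) \to H^2(P')$. By Lemma~\ref{lemma:forms} this isomorphism preserves $w_2$, $p_1$, and the cubic form, hence also the trilinear form. Since $b_2(P)=b_2(P')$, we have
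\begin{equation*}
b_3(P)-b_3(P')=e(P')-e(P).
\end{equation*}
This number is nonnegative, and it is even because the intersection forms on $H^3$ are skew-symmetric. Call it $2k$. A connected sum with $S^3 \times S^3$ increases $b_3$ by two and does not change the other invariants. So Theorem~\ref{theorem:classification} applies to $P$ and $P' \sharp\, k(S^3 \times S^3)$.
\end{proof}

\section{Upper bounds and higher dimensions}

The bounds on the rank come from two classical tools, Blanchard's degeneration argument~\cite{Blanchard} and Borel's localization theorem. We recall how they apply.

\begin{lemma}\label{lemma:bound}
Let a torus $T$ of rank $r$ act on a compact connected K\"ahler manifold $M$ of complex dimension $n$. Suppose that the orbit map $H_1(T;\RR) \to H_1(M;\RR)$ is zero. Then $r \le n$. If $M$ has a nonzero odd Betti number, then so does the fixed set $M^T$, and $r \le n-1$.
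\end{lemma}

\begin{proof}
Consider the real Serre spectral sequence of the Borel fibration $M \to M_T \to BT$. The coefficients of its first nonzero differential, with respect to a basis of $H^*(BT;\RR)$, would be derivations $\delta$ of $H^*(M;\RR)$ of negative odd degree. They vanish on $H^1(M;\RR)$: for degree $-1$ this is the assumption, and for lower degrees it is automatic.

Let $\omega$ be a K\"ahler class. We claim that $\delta\omega=0$, which is clear unless $\delta$ has degree $-1$. In that case, applying $\delta$ to $x\,\omega^n=0$ gives $x\,\omega^{n-1}\delta\omega=0$ for all $x \in H^1(M;\RR)$. The claim follows from Poincar\'e duality and the hard Lefschetz theorem. If $x$ is a primitive class of degree $j$, then $\omega^{n-j+1}x=0$, and so $\omega^{n-j+1}\delta x=0$. Since $\delta x$ has degree at most $j-1$, hard Lefschetz gives $\delta x=0$. Thus $\delta=0$, and the spectral sequence degenerates.

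By the localization theorem~\cite[\S3.10]{AP}, the manifolds $M$ and $M^T$ now have the same sum of even Betti numbers and the same sum of odd Betti numbers. In particular $M^T$ is nonempty. If a component of $M^T$ has real dimension $2m$, then $T$ acts faithfully on its normal space $\RR^{2n-2m}$, so $r \le n-m$. A component with a nonzero odd Betti number has $m \ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}{\rm(b)}]
Let $M$ be a threefold with ample canonical bundle $K$. Yau's inequality~\cite{Yau} gives $8K \cdot c_2 \ge 3K^3>0$. Hence
\begin{equation}\label{equation:chi}
1-h^{0,1}+h^{0,2}-h^{0,3}=\chi(\mathcal{O}_M)=-\frac{K \cdot c_2}{24}<0,
\end{equation}
and $M$ has a nonzero odd Betti number. By Lemma~\ref{lemma:bound}, it suffices to show that the orbit class $v$ of any circle action is zero in $H_1(M;\RR)$.

We follow~\cite[Lemma~3.4]{HLLS}. If $v \ne 0$, choose a unitary character $\lambda$ of $H_1(M;\ZZ)/\text{torsion}$ with $\lambda(v) \ne 1$. The pull-back of the local system $\CC_\lambda$ under the action map $S^1 \times M \to M$ has no cohomology, by the K\"unneth formula. The action map has a section, so $H^*(M;\CC_\lambda)=0$. By Hodge theory the associated flat line bundle has no cohomology either. Then $\chi(\mathcal{O}_M)=0$ by Riemann--Roch, contrary to~\eqref{equation:chi}.
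\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}{\rm(c)}]
Let $M$ be a simply connected threefold with ample canonical bundle, so that $b_3(M)>0$ by~\eqref{equation:chi}. Suppose that a nonabelian compact connected Lie group $G$ of rank two acts on $M$, and let $T$ be a maximal torus. Passing to a subgroup containing $T$, we may assume that $G$ has a single pair of roots $\pm\alpha$. Its commutator subgroup $H$ is then $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. Put $T_H=T \cap H$.

The components of $M^T$ are points and orientable surfaces. By Lemma~\ref{lemma:bound}, one of them is a surface $\Sigma$ of positive genus. Its two normal weights are linearly independent.

\emph{Case 1: the principal $H$-orbits have dimension two.} Every $H$-orbit is then a sphere, a real projective plane, or a point. If all are spheres, $M$ is an $S^2$-bundle over a simply connected closed $4$-manifold. This gives $b_3(M)=0$, a contradiction. Otherwise, by the slice theorem and the connectedness of the principal stratum, each orbit map $H/T_H \to M$ onto a principal orbit is homotopic to a map that factors through $\mathbb{RP}^2$ or a point. So it is zero on $H^2(M;\RR)$.

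Let $\eta$ be an $H$-invariant closed $2$-form representing a K\"ahler class. Since $b_1(M)=0$, there is an equivariant map $\mu : M \to \mathfrak{h}^*$ with $d\langle \mu,\xi \rangle=\iota_\xi \eta$ for $\xi \in \mathfrak{h}$. If $\mu$ were nonzero on a principal orbit, it would identify $H/T_H$ with a coadjoint orbit, and $\eta$ with its area form up to sign. This is impossible, because $\eta$ has integral zero there. Thus $\mu=0$ everywhere, and $\iota_\xi\eta=0$ for all $\xi$. It follows that $\eta^3=0$, a contradiction.

\emph{Case 2: the principal $H$-orbits have dimension three.} We describe the action near a point $x \in \Sigma$.

Suppose first that $G$ fixes $x$. The nonzero weights of $T_xM$ form two independent pairs, each of multiplicity one. Hence the sum of the irreducible summands on which $H$ acts nontrivially is either $\RR^3$, or $\CC^2$ with the standard action of $H=\mathrm{SU}(2)$. The first possibility belongs to Case~1. In the second, $T_xM=\CC^2 \oplus T_x\Sigma$, with trivial action of $G$ on $T_x\Sigma$.

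Suppose next that $G$ does not fix $x$. The stabilizer $G_x$ is then $T$ or its normalizer, and $T$ acts on the tangent plane of the orbit with weight $\alpha$. As a representation of $T$, the slice is $\CC_\gamma \oplus T_x\Sigma$, where the weight $\gamma$ is not proportional to $\alpha$. If $\gamma$ were trivial on $T_H$, we would be in Case~1. So the Weyl reflection does not preserve $\{\pm\gamma\}$, and $G_x=T$.

In both situations the orbit space near the image of $x$ is $[0,\infty) \times T_x\Sigma$, and a neighborhood of $x$ in $\Sigma$ corresponds to its boundary. In particular $M/G$ has dimension three. The orbit space of a compact connected Lie group acting on a closed simply connected manifold with cohomogeneity three is a simply connected $3$-manifold, possibly with boundary~\cite[Corollary~IV.4.7]{Bredon}. Its boundary components are therefore spheres. We have shown that $\Sigma \to \partial(M/G)$ is a local homeomorphism, so $\Sigma$ is an unramified cover of a sphere. This contradicts the choice of $\Sigma$.
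\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
The upper bounds follow from Lemma~\ref{lemma:bound}. For the lower bounds, take the surface $S$ of Section~\ref{section:Construction} with $a=3$. Its canonical bundle is ample, and its intersection form is that of
\begin{equation*}
R=13\,\CP \,\sharp\, 58\,\CPb.
\end{equation*}
The torus $T^2$ acts on $R$~\cite{OR}, and $S$ is $h$-cobordant to $R$ by Wall~\cite{Wall4}. By the $h$-cobordism theorem, $S \times Y$ is diffeomorphic to $R \times Y$ for every closed simply connected manifold $Y$ of positive dimension. Replacing one factor at a time, we obtain diffeomorphisms
\begin{equation*}
S^{\times m} \cong R^{\times m} \quad (m \ge 2), \qquad X_a \times S^{\times m} \cong X_a \times R^{\times m} \quad (m \ge 1),
\end{equation*}
where the exponent denotes an $m$-fold product. The varieties on the left are simply connected and have ample canonical bundle. The first has dimension $n=2m$ and carries an action of $T^n$. The second has dimension $n=2m+3$ and $b_3>0$, and it carries an action of $T^{n-1}$ by Theorem~\ref{thm-main}(a).
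\end{proof}

\begin{remarks}
\begin{enumerate}[1.]
\item The group $\mathrm{SU}(2)$ does not act on a simply connected threefold with ample canonical bundle~\cite[Theorem~F]{HLLS}. Together with Theorem~\ref{thm-main}, this shows that a nontrivial compact connected Lie group acting on such a threefold is $S^1$, $T^2$, or $\mathrm{SO}(3)$. The first two occur. We do not know whether $\mathrm{SO}(3)$ occurs, although it does act on a Calabi--Yau threefold~\cite{SO3}.

\item We have not decided between $r_n=n-1$ and $r_n=n$ for odd $n \ge 5$. By Lemma~\ref{lemma:bound}, the second value would require a manifold of odd complex dimension with ample canonical bundle whose odd Betti numbers all vanish. In dimension three this is excluded by~\eqref{equation:chi}.
\end{enumerate}
\end{remarks}

\end{document}
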